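# A short proof of the Badger–Schul characterization of 1-rectifiable measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger and Schul proved that the 1-rectifiable part of an arbitrary Radon measure on $\mathbb R^n$ is its restriction to the set where the lower density is positive and a Jones-type square function is finite. We give a short, self-contained proof of the full theorem. The main step of the known proofs, an inductive construction of curves with bridges and phantom length, is replaced by one inequality for minimal forests on finite sets. Neither half of the analyst's traveling salesman theorem is assumed.

## 1. Introduction

### 1.1. The theorem

A *curve* is a Lipschitz image of $[0,1]$ in $\mathbb R^n$. A Radon measure is *1-rectifiable* if it vanishes outside a countable union of curves. It is *purely 1-unrectifiable* if it vanishes on every curve.

Dyadic cubes are half open, $\mathcal D$ is the family of those of side at most $1$, and $tQ$ is the concentric dilate of $Q$ by the factor $t$. Fix $n\ge2$, $1\le p\le2$, a Radon measure $\mu$ on $\mathbb R^n$, and $\lambda\ge110\sqrt n$. For $Q\in\mathcal D$, let $\Delta^*(Q)$ be the set of dyadic cubes $R$ with
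$$\operatorname{side}Q\le\operatorname{side}R\le2\operatorname{side}Q,\qquad 3R\subset\lambda Q .$$
For a line $\ell$ put
$$\beta_p(3R,\ell)^p=\frac1{\mu(3R)}\int_{3R}\Big(\frac{\operatorname{dist}(x,\ell)}{\operatorname{diam}3R}\Big)^p\,d\mu(x),$$
and define
$$\beta^*(Q)^2=\inf_\ell\max_{R\in\Delta^*(Q)}\beta_p(3R,\ell)^2\min\Big\{\frac{\mu(3R)}{\operatorname{diam}3R},1\Big\},$$
$$J^*_p(x)=\sum_{Q\in\mathcal D}\beta^*(Q)^2\,\frac{\operatorname{diam}Q}{\mu(Q)}\,\chi_Q(x).$$
Here $0/0=0$ and $1/0=\infty$. Let $\Omega$ be the Borel set
$$\Omega=\Big\{x\in\mathbb R^n:\ \liminf_{r\downarrow0}\frac{\mu(B(x,r))}{2r}>0\ \text{ and }\ J_p^*(x)<\infty\Big\}.$$

**Theorem.**

(a) *Countably many curves cover $\mu$-almost all of $\Omega$.*

(b) *For every curve $\Gamma$ we have $\mu(\Gamma\setminus\Omega)=0$.*

*Consequently, $\mu=\mu|_\Omega+\mu|_{\mathbb R^n\setminus\Omega}$ is the unique decomposition of $\mu$ into a 1-rectifiable and a purely 1-unrectifiable measure.*

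With $\lambda=1600\sqrt n$, this is the main theorem of Badger and Schul [BS2]. The last assertion follows at once from (a) and (b). They show that the displayed decomposition has the required properties. If $\mu=\mu_1+\mu_2$ is any such decomposition, then $\mu_1(\mathbb R^n\setminus\Omega)=0$ by (b) and $\mu_2(\Omega)=0$ by (a).

### 1.2. Previous proofs

The theorem is the analogue for measures of the analyst's traveling salesman theorem of Jones [J] and Okikiolu [O].

To prove (a), Badger and Schul draw a curve through the limit of finite sets $V_k$ of centers of mass. These sets are not nested, so Jones's construction does not apply. They extend it in [BS2, Proposition 3.6], whose proof occupies Sections 8 and 9 and the appendix of that paper. It builds curves inductively from edges and frozen "bridges", proves connectedness by a double induction, and keeps an account of "phantom length". It then combines four length estimates with a disjointness property of the "cores" of bridges. Their proof of (b) uses the Jones–Okikiolu theorem, a Whitney decomposition, and results from [BS1].

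The later treatments that I know keep this construction. Badger, Li and Zimmerman [BLZ] extend it, and the theorem, to Carnot groups; they also correct the localization lemma of [BS2]. Naples [N] uses it for pointwise doubling measures in Hilbert space.

The theorem for *sets* has other proofs. These include the parametric construction of Badger, Naples and Vellis [BNV], which assumes nested sets $V_k$, and the proofs of Bishop and Peres [BP] and Bishop [B].

### 1.3. What is new

The new ingredient is Lemma 1. We assign to a finite set a number: the least cost of a graph on it, where the cost is the total length plus a penalty for each component. When the scale halves, the penalty halves, and this saving pays for all movement at the loose ends of the graph.

The penalty does the job of Jones's phantom length. However, the graph is chosen afresh at each scale by minimization, so no geometric structure has to be maintained through an induction. There are no bridges, cores, phantom length accounts or overlap estimates, and we never compare two approximating lines. Section 2 replaces the whole curve construction of [BS2].

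The other steps are short versions of known ideas.

- Section 3 follows [BS2] in using a stopping argument and centers of mass. The latter idea is due to Lerman [L].
- Section 4 proves the part of the Jones–Okikiolu theorem that earlier proofs quote. The idea of doing this by counting intersections with hyperplanes is taken from [BP] and [B].
- Section 5 is the argument of [BS1, BS2], with the case distinctions and the Whitney decomposition replaced by a geometric series.

Beyond basic measure theory, we use only Jensen's inequality, the Arzelà–Ascoli theorem, the $5r$-covering lemma, and the formula $\int\#f^{-1}(t)\,dt=\int|f'|$ for a real Lipschitz function $f$ on an interval.

Balls are closed. A set is *$r$-separated* if distinct points of it are at distance at least $r$. The letter $C$ denotes constants depending only on $n$ and $\lambda$. We shall use twice that, for every Borel set $A$,
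$$\int_AJ_p^*\,d\mu=\sum_{Q\in\mathcal D,\ \mu(Q)>0}\beta^*(Q)^2\operatorname{diam}Q\ \frac{\mu(A\cap Q)}{\mu(Q)}.\tag{1}$$

## 2. Drawing a curve

Let $V\subset\mathbb R^n$ be finite and nonempty. For a graph $G$ with vertex set $V$, let $|G|$ be the sum of the Euclidean lengths of its edges, and let $N(G)$ be its number of components as an abstract graph. Define
$$\Phi_r(V)=\min_G\big(|G|+22\,r\,N(G)\big),\qquad \operatorname{width}V=\min_{\ell}\max_{x\in V}\operatorname{dist}(x,\ell),$$
where $\ell$ ranges over lines.

**Lemma 1.** *Let $V$ and $W$ be finite nonempty sets. Suppose that $V$ is $r$-separated, $W$ is $r/2$-separated, and every point of $W$ is within $9r/2$ of $V$. For $v\in V$ put*
$$\alpha_v=r^{-1}\operatorname{width}\big((V\cup W)\cap B(v,22r)\big).$$
*If the graph $F$ attains $\Phi_r(V)$, then*
$$\Phi_{r/2}(W)+rN(F)\le\Phi_r(V)+Cr\sum_{v\in V}\alpha_v^2 .$$

*Proof.* By scaling, take $r=1$. By minimality, $F$ is a forest whose edges have length at most $22$. Since $V$ is $1$-separated, its degrees are at most $C$. Call $v\in V$ *flat* if $\alpha_v\le1/20$. The number $q$ of non-flat vertices is at most $400\sum_v\alpha_v^2$.

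We cut $F$ into paths, prolong them, and bend them to pass through $W$.

*Step 1: the forest near a flat vertex.* Let $v$ be flat, and let $\ell_v$ be a line attaining $\alpha_v$. The convex tube $T_v=\{x:\operatorname{dist}(x,\ell_v)\le\alpha_v\}$ contains $(V\cup W)\cap B(v,22)$. Let $\pi$ be the orthogonal projection onto $\ell_v$, which we identify with $\mathbb R$. For $x,y,z\in T_v$,
$$\text{if }|x-y|\ge1\text{ and }\pi y\text{ lies weakly between }\pi x\text{ and }\pi z,\text{ then }|y-z|<|x-z|.\tag{2}$$
Indeed, $|x-z|\ge|\pi x-\pi y|+|\pi y-\pi z|\ge|x-y|+|y-z|-4\alpha_v$.

Every neighbor $u$ of $v$ lies in $T_v$, and $\pi u\ne\pi v$ because $|u-v|>2\alpha_v$. There is at most one neighbor on each side of $v$. Otherwise there are distinct neighbors $u,u'$ with $\pi u$ between $\pi v$ and $\pi u'$. By (2), replacing the edge $vu'$ by $uu'$ would shorten $F$ without changing its components.

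*Step 2: cutting and prolonging.* Split each non-flat vertex into separate copies, one for each incident edge. The result is a forest with degrees at most $2$, that is, a family of paths. There are at most $N(F)+Cq$ of them. We regard them as parametrized polygonal paths in $\mathbb R^n$; crossings play no role.

If a flat vertex $v$ has no neighbor on one side, it is an end of its path. Prolong the path on that side by a segment of length $5$ parallel to $\ell_v$. An isolated flat vertex is prolonged on both sides. Each path gains length at most $10$.

Now the path through each flat vertex $v$ contains an arc
$$\sigma_v=[u^-,v]\cup[v,u^+]\subset T_v,\qquad\pi u^-<\pi v<\pi u^+,$$
where each of $u^\pm$ is a neighbor of $v$ or the tip of an added segment.

*Step 3: bending.* For each $w\in W$ choose a nearest point $v\in V$. Then $|w-v|\le9/2$, so each $v$ is chosen at most $C$ times. If $v$ is not flat, add $\{w\}$ as a new one-point path. This adds at most $Cq$ paths.

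Suppose that $v$ is flat, and use the notation of Steps 1 and 2 for this $v$. Let $u$ be either of $u^\pm$. We claim that $|w-u|\ge1/2$ and that $\pi u$ is not between $\pi v$ and $\pi w$. If $u$ is a tip, both statements follow from $|\pi u-\pi v|=5$. If $u$ is a neighbor, then $|u-v|\ge1$ and $|w-u|\ge|w-v|$. In that case the first statement follows from the triangle inequality and the second from (2).

Thus $\pi u^-<\pi w<\pi u^+$. The point $x\in\sigma_v$ with $\pi x=\pi w$ satisfies $|x-w|\le2\alpha_v\le1/10$. Follow $\sigma_v$ from $x$ in both directions until it first meets the sphere $\partial B(w,1/5)$, at points $a$ and $b$ with $\pi a<\pi w<\pi b$. By Pythagoras, the arc from $a$ to $b$ has length at least
$$\pi b-\pi a\ \ge\ 2\sqrt{\tfrac1{25}-4\alpha_v^2}\ \ge\ \tfrac25-40\alpha_v^2 .$$
Replace this arc by $[a,w]\cup[w,b]$, which has length $2/5$. The balls $B(w,1/5)$, $w\in W$, are disjoint, so all these replacements can be made simultaneously.

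*Step 4: counting.* The set $W$ is now covered by at most $N(F)+Cq$ paths, of total length at most
$$|F|+10N(F)+Cq+C\sum_v\alpha_v^2 .$$
Assign each point of $W$ to one path through it. On each path, join the assigned points by edges in the order in which they are first visited. This gives a graph on $W$ with no greater length, and with no more components than there are paths. Each component costs $11$ in $\Phi_{1/2}$, so
$$\Phi_{1/2}(W)\le|F|+21N(F)+C\sum_v\alpha_v^2=\Phi_1(V)-N(F)+C\sum_v\alpha_v^2.\qquad\blacksquare$$

**Proposition 2.** *Let $E\subset\mathbb R^n$ be nonempty with $\operatorname{diam}E\le r_0$, and put $r_k=2^{-k}r_0>0$. For $k\ge0$, let $V_k$ be a finite $r_k$-separated set at Hausdorff distance at most $3r_k$ from $E$. Put*
$$\alpha_{k,v}=r_k^{-1}\operatorname{width}\big((V_k\cup V_{k+1})\cap B(v,22r_k)\big).$$
*If $S=\sum_{k\ge0}\sum_{v\in V_k}\alpha_{k,v}^2r_k$ is finite, then $E$ lies in a curve.*

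*Proof.* Let $F_k$ attain $\Phi_{r_k}(V_k)$, and write $N_k=N(F_k)$. The sets $V_k$ and $V_{k+1}$ are at Hausdorff distance at most $9r_k/2$, so Lemma 1 applies to them. Summing over $k<K$ gives
$$|F_K|+\sum_{k=0}^Kr_kN_k\le M:=\Phi_{r_0}(V_0)+CS\qquad\text{for every }K\ge1.\tag{3}$$

Fix $K$. We connect $F_K$ greedily. Put $G_K=F_K$. For $k=K-1,\dots,0$, obtain $G_k$ from $G_{k+1}$ by adding edges of length at most $34r_k$ between different components, one at a time, for as long as possible. All these graphs have vertex set $V_K$. The graph $G_0$ is connected, since $\operatorname{diam}V_K\le7r_0$.

We claim that $N(G_k)\le N_k$. This is clear for $k=K$. For $k<K$, the sets $V_k$ and $V_K$ are at Hausdorff distance at most $6r_k$. Choose $f:V_k\to V_K$ with $|f(v)-v|\le6r_k$. Every point of $V_K$ is within $12r_k$ of $f(V_k)$, so every component of $G_k$ meets $f(V_k)$. If $vv'$ is an edge of $F_k$, then $|f(v)-f(v')|\le34r_k$, so $f(v)$ and $f(v')$ lie in the same component of $G_k$. This proves the claim.

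Hence fewer than $N_{k+1}$ edges are added in passing from $G_{k+1}$ to $G_k$. By (3),
$$|G_0|\le|F_K|+\sum_{k<K}68\,r_{k+1}N_{k+1}\le68M .$$
Traversing each edge of $G_0$ twice gives a $136M$-Lipschitz map $\gamma_K:[0,1]\to\mathbb R^n$ whose image contains $V_K$. By Arzelà–Ascoli, a subsequence of $(\gamma_K)$ converges uniformly to a Lipschitz map. Its image contains $E$. $\blacksquare$

## 3. Proof of (a)

For a dyadic cube $Q_0$ of side $1$ and an integer $j\ge1$, consider the Borel set
$$A=\Big\{x\in Q_0:\ J_p^*(x)\le j,\ \text{ and }\ \mu(3Q)\ge\tfrac1j\operatorname{diam}3Q\ \text{ whenever }x\in Q\in\mathcal D\Big\}.$$
These countably many sets cover $\Omega$. Indeed, positive lower density at $x$ implies $\inf_{0<r\le1}\mu(B(x,r))/r>0$, and $3Q\supset B(x,\operatorname{side}Q)$ when $x\in Q$.

Fix such a set $A$ and $\delta>0$, and let
$$E=\{x\in A:\ \mu(A\cap Q)>\delta\mu(Q)\ \text{ whenever }x\in Q\in\mathcal D\}.$$
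The maximal dyadic cubes $Q\subset Q_0$ with $\mu(A\cap Q)\le\delta\mu(Q)$ are disjoint and cover $A\setminus E$. Hence $\mu(A\setminus E)\le\delta\mu(Q_0)$. Since $\delta$ is arbitrary, it suffices to show that $E$ lies in a curve.

Assume $E\neq\emptyset$. Let $\mathcal T$ be the family of cubes in $\mathcal D$ that meet $E$. By (1),
$$\sum_{Q\in\mathcal T}\beta^*(Q)^2\operatorname{diam}Q\le\frac1\delta\int_AJ_p^*\,d\mu\le\frac{j\,\mu(Q_0)}\delta<\infty.\tag{4}$$

For $R\in\mathcal T$, let $z_R\in3R$ be the center of mass of $\mu|_{3R}$. It is within $2\operatorname{diam}R$ of every point of $R$. The distance to a line $\ell$ is a convex function and $p\ge1$, so Jensen's inequality gives
$$\operatorname{dist}(z_R,\ell)\le\beta_p(3R,\ell)\operatorname{diam}3R.\tag{5}$$
Put $r_k=2^{-k}\sqrt n$. Let $V_k$ be a maximal $r_k$-separated subset of $\{z_R:R\in\mathcal T,\ \operatorname{side}R=2^{-k}\}$. Its Hausdorff distance from $E$ is at most $3r_k$.

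For $v\in V_k$, choose $Q\in\mathcal T$ of side $2^{-k}$ with $v=z_Q$, and choose a child $Q'\in\mathcal T$ of $Q$. Distinct pairs $(k,v)$ give distinct cubes $Q'$.

Each point of $(V_k\cup V_{k+1})\cap B(v,22r_k)$ is $z_R$ for some $R\in\mathcal T$ of side $2^{-k}$ or $2^{-k-1}$. Every point of $3R$ is then within
$$(3+22+2)\,r_k=54\sqrt n\operatorname{side}Q'<\tfrac\lambda2\operatorname{side}Q'$$
of the center of $Q'$, so $R\in\Delta^*(Q')$. Also $\min\{\mu(3R)/\operatorname{diam}3R,1\}\ge1/j$, because $R$ meets $A$. Apply (5) to these cubes $R$ and take the infimum over $\ell$. This gives
$$\alpha_{k,v}^2\le9j\,\beta^*(Q')^2 .$$
Since $r_k=2\operatorname{diam}Q'$, (4) shows that $S<\infty$. By Proposition 2, $E$ lies in a curve. $\blacksquare$

## 4. Flatness of curves

Proposition 4 below is a form of the Jones–Okikiolu estimate [J, O]. We prove it so that the paper is self-contained.

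Represent the hyperplane $\{x:\nu\cdot x=t\}$ by the pair $(\nu,t)\in B(0,1)\times\mathbb R$, and let $m$ be Lebesgue measure on these pairs. The measure $m$ is invariant under isometries of $\mathbb R^n$. Dilating $\mathbb R^n$ by $r$ multiplies it by $r$.

**Lemma 3.** *Let $[a,b]$ and $[c,d]$ be segments of length at least $r$ in a ball of radius $4r$. Let $\ell$ be the line through $c$ and $d$. Then*
$$\operatorname{dist}(a,\ell)^2/r\le C\,m\{H:H\text{ meets both segments}\}.$$

*Proof.* We may assume that $r=1$, that $c=0$, that $\ell$ is the first coordinate axis, and that $a\notin\ell$. Put
$$\eta=\tfrac18\max\{\operatorname{dist}(a,\ell),\operatorname{dist}(b,\ell)\}\in(0,1].$$
Apply the stretching map $(x_1,x')\mapsto(x_1,x'/\eta)$. The stretched segments belong to the compact family $\mathcal K$ of pairs of segments $(I,I')$ in $B(0,12)$, both of length at least $1$, with $I'\subset\ell$ and $\max_{x\in I}\operatorname{dist}(x,\ell)=8$.

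For any $(I,I')\in\mathcal K$, choose an interior point $y$ of $I$ off the line of $I'$, and an interior point $z$ of $I'$ off the line of $I$. Neither segment is parallel to $y-z$. So some $\nu\perp y-z$ with $|\nu|<1$ is orthogonal to neither segment. The hyperplane through $y$ and $z$ with normal $\nu$ strictly separates the endpoints of $I$, and also those of $I'$. This persists under small simultaneous changes of the hyperplane and the segments. By compactness, the hyperplanes meeting both $I$ and $I'$ have measure at least $1/C$, uniformly on $\mathcal K$.

If the hyperplane $(\nu_1,\nu',t)$ meets both stretched segments, then $(\eta\nu_1,\nu',\eta t)$ meets both original segments. This linear map sends $B(0,1)\times\mathbb R$ into itself and has determinant $\eta^2$. So the hyperplanes meeting both original segments have measure at least $\eta^2/C$. $\blacksquare$

For $k\in\mathbb Z$ put $\rho_k=2\lambda\sqrt n\,2^{-k}$. If $Q$ has side $2^{-k}$, write $\rho_Q=\rho_k=2\lambda\operatorname{diam}Q$.

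**Proposition 4.** *Let $\Gamma$ be the image of a $1$-Lipschitz map $\gamma:[0,L]\to\mathbb R^n$, with $\operatorname{diam}\Gamma>8\rho_0$. Let $\mathcal D_\Gamma$ be the family of cubes in $\mathcal D$ that meet $\Gamma$, and fix $x_Q\in Q\cap\Gamma$ for each of them. There are lines $\ell_Q$ such that the numbers*
$$h_Q=\max\{\operatorname{dist}(a,\ell_Q):a\in\Gamma\cap B(x_Q,\rho_Q)\}$$
*satisfy $\sum_{Q\in\mathcal D_\Gamma}h_Q^2/\rho_Q\le CL$.*

*Proof.* Let $\mathcal H_Q$ be the closed set of hyperplanes containing two points of $\Gamma\cap B(x_Q,4\rho_Q)$ at distance at least $\rho_Q$ from each other.

The curve leaves $B(x_Q,4\rho_Q)$. So it has a subarc in the annulus $3\rho_Q\le|x-x_Q|\le4\rho_Q$ whose endpoints $c,d$ lie on different boundary spheres. Let $\ell_Q$ be the line through $c$ and $d$, and let $a$ attain $h_Q$. There is also a subarc in $B(a,\rho_Q)$ joining $a$ to a point $b$ with $|a-b|=\rho_Q$.

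The two subarcs are at distance at least $\rho_Q$. A hyperplane meeting both $[a,b]$ and $[c,d]$ meets both subarcs, by the intermediate value theorem, and so belongs to $\mathcal H_Q$. By Lemma 3,
$$h_Q^2/\rho_Q\le C\,m(\mathcal H_Q).\tag{6}$$

Next we show that every hyperplane $H$ satisfies
$$\#\{Q\in\mathcal D_\Gamma:H\in\mathcal H_Q\}\le C\,\#(H\cap\Gamma).\tag{7}$$
We may assume that $X=H\cap\Gamma$ is finite. Choose nested sets $X_{-5}\subset X_{-4}\subset\cdots$, where $X_k$ is a maximal $\rho_k/2$-separated subset of $X$.

Suppose that $H\in\mathcal H_Q$ and $\operatorname{side}Q=2^{-k}$. Each of the two points in the definition of $\mathcal H_Q$ is at distance less than $\rho_k/2$ from $X_k$. So $X_k$ has two distinct points in $B(x_Q,5\rho_k)$. Since $X_{k-5}$ is $16\rho_k$-separated, one of them lies in $X_k\setminus X_{k-5}$. Charge $Q$ to this point. A point of $X$ lies in $X_k\setminus X_{k-5}$ for at most five values of $k$, and for each such $k$ it is charged by at most $C$ cubes. This proves (7).

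Finally, for $|\nu|\le1$,
$$\int_{\mathbb R}\#\{s:\nu\cdot\gamma(s)=t\}\,dt=\int_0^L|\nu\cdot\gamma'(s)|\,ds\le L .$$
Integrating (7) in $t$ and then in $\nu$ gives $\sum_Qm(\mathcal H_Q)\le CL$. Now apply (6). $\blacksquare$

## 5. Proof of (b)

After appending a segment to $\Gamma$ and reparametrizing, we may assume that $\Gamma=\gamma([0,L])$ is as in Proposition 4.

**The lower density is positive almost everywhere on $\Gamma$.** Let $Z$ be the set of points of $\Gamma$ where it vanishes, and let $\varepsilon>0$. Each $x\in Z$ has a radius $0<r\le L/2$ with $\mu(B(x,5r))\le\varepsilon r$. By the $5r$-covering lemma, there are countably many disjoint balls $B(x_i,r_i)$ of this kind with $Z\subset\bigcup_iB(x_i,5r_i)$. Their preimages under $\gamma$ are disjoint, and the $i$th contains an interval of length $r_i$. Thus $\mu(Z)\le\varepsilon\sum_ir_i\le\varepsilon L$, and so $\mu(Z)=0$.

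**The function $J_p^*$ is finite almost everywhere on $\Gamma$.** By (1), it suffices to show that
$$\sum_{Q\in\mathcal D_\Gamma}\beta^*(Q)^2\operatorname{diam}Q<\infty .$$
Let $Q\in\mathcal D_\Gamma$ and $x\in\lambda Q$. Then $\operatorname{dist}(x,\Gamma)\le|x-x_Q|\le\rho_Q/2$, so a point of $\Gamma$ nearest to $x$ lies in $B(x_Q,\rho_Q)$. Hence
$$\operatorname{dist}(x,\ell_Q)^2\le2h_Q^2+2\operatorname{dist}(x,\Gamma)^2.\tag{8}$$
Since $p\le2$, we have $\beta_p\le\beta_2$. So for $R\in\Delta^*(Q)$ with $\mu(3R)>0$,
$$\beta_p(3R,\ell_Q)^2\min\Big\{\frac{\mu(3R)}{\operatorname{diam}3R},1\Big\}\le\min\Big\{\frac1{\operatorname{diam}Q},\frac1{\mu(3R)}\Big\}\int_{3R}\frac{\operatorname{dist}(x,\ell_Q)^2}{(\operatorname{diam}Q)^2}\,d\mu(x).$$
Insert (8). Bound the minimum on the right by $1/\mu(3R)$ for the first term and by $1/\operatorname{diam}Q$ for the second. We obtain
$$\beta^*(Q)^2\operatorname{diam}Q\le\frac{2h_Q^2}{\operatorname{diam}Q}+2\int_{\lambda Q}\Big(\frac{\operatorname{dist}(x,\Gamma)}{\operatorname{diam}Q}\Big)^2d\mu(x).$$

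The first terms are summable over $\mathcal D_\Gamma$ by Proposition 4.

For the second terms, fix $x$. It lies in $\lambda Q$ for at most $C$ cubes $Q\in\mathcal D_\Gamma$ of each size, and each such cube has $\operatorname{diam}Q\ge\operatorname{dist}(x,\Gamma)/\lambda$. Summing a geometric series gives
$$\sum_{Q\in\mathcal D_\Gamma}\chi_{\lambda Q}(x)\Big(\frac{\operatorname{dist}(x,\Gamma)}{\operatorname{diam}Q}\Big)^2\le C .$$
This sum vanishes outside the compact set $\{x:\operatorname{dist}(x,\Gamma)\le\lambda\sqrt n\}$, which has finite $\mu$-measure. So the second terms are summable too. This proves (b) and completes the proof of the theorem. $\blacksquare$
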